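\documentclass{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rhp}[thm]{Riemann--Hilbert Problem}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gp}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\sgn}{sgn}


\begin{document}

\title[Solvability of the Infinite Gap Riemann--Hilbert Problem]{Solvability of the Infinite Gap Riemann--Hilbert Problem for the Korteweg--de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

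\begin{abstract}
We determine when the infinite gap Riemann--Hilbert problem of McLaughlin and Nabelek for the KdV equation has a solution. For spectral data in their class, with no periodicity assumed, solvability at one nonzero time and solvability for all $x$ and $t$ are both equivalent to square summability of the gap lengths. The problem then produces a global, almost periodic weak solution of KdV, and it solves the periodic Cauchy problem for all $L^2$ initial data. The same threshold appears for Cantor spectra. On a homogeneous spectrum whose gaps have finite total length in the variable $\sqrt\lambda$, the finite gap solutions converge. Their limit is a locally square integrable solution of KdV if the gap lengths are square summable, and it is square integrable on no open set otherwise.
\end{abstract}

\maketitle

\section{Introduction}

An infinite gap Schr\"odinger operator $-\partial_x^2+u$, shifted so that its spectrum begins at the origin, has a spectrum of the form
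\begin{equation}
E=[0,\infty)\setminus\bigcup_{j\ge1}(a_j,b_j),\qquad 0<a_j<b_j<\infty .
\end{equation}
We assume that the closed gaps are disjoint, we allow their number to be finite, and we write $\gamma_j=b_j-a_j$. A \emph{divisor} is a sequence $D=(\mu_j,\ep_j)_j$ with $\mu_j\in[a_j,b_j]$ and $\ep_j=\pm1$, the two signs being identified when $\mu_j$ is an endpoint. With the product topology the divisors form a compact torus $\mathcal T$. We call $(E,D)$ the spectral data. Under the Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:kdv}
u_t-3(u^2)_x+u_{xxx}=0
\end{equation}
the set $E$ stays fixed and the divisor moves. For finitely many gaps this leads to the algebro-geometric solutions \cite{BBEIM,GH}. The periodic infinite gap theory goes back to Marchenko--Ostrovskii \cite{MO} and McKean--Trubowitz \cite{MT}.

McLaughlin and Nabelek \cite{MN} characterized smooth periodic solutions of \eqref{eq:kdv} by a Riemann--Hilbert problem in which $x$ and $t$ appear explicitly. Finite gap versions of this problem are used for computation in \cite{TD,BNT}. We say that $E$ is \emph{locally finite} if each bounded set meets finitely many gaps, which we then number from left to right. The problem of \cite{MN} can be posed for all locally finite data such that
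\begin{enumerate}
\item $\gamma_*=\sup_j\gamma_j<\infty$, and $a_j\ge cj^2$ for some $c>0$;
\item the discs of radius $\gamma_*$ about the midpoints of the gaps are disjoint for large $j$.
\end{enumerate}
We call such data \emph{admissible}. The existence proof in \cite[Theorem 6.5]{MN} starts from a smooth periodic solution of KdV. Its authors ask for an existence theory covering general admissible data \cite[Remark 6.7]{MN}, and they expect their problem to apply to periodic initial data in $L^\infty$ \cite[Section 1]{MN}. We settle both questions.

Let $k=\sqrt\lambda$, with $\im k>0$ off $\R^+=[0,\infty)$, and put
\[
\theta=kx+4k^3t,\qquad \Omega_s=\{s<\arg\lambda<2\pi-s\}.
\]
We write $\langle f\rangle_r$ for the mean of $f$ over $|\lambda|=r$, and $\sigma_1,\sigma_3$ for the Pauli matrices. The following is the problem of \cite{MN} with an explicit diagonal factor removed and with a weaker growth condition. In this form it makes sense for every locally finite $E$.

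\begin{rhp}\label{rhp}
Given $x,t\in\R$, find a $2\times2$ matrix function $\Psi(\lambda)$ such that:
\begin{enumerate}
\item $\Psi$ is meromorphic in $\C\setminus E$. Its only possible poles are simple poles at the $\mu_j$, in the first column if $\ep_j=-1$ and in the second if $\ep_j=1$. Inside the bands it has continuous boundary values, and $\Psi_+=\Psi_-\sigma_1$. Near a band end $e$ it is $O(|\lambda-e|^{-1/2})$ if $e$ is one of the $\mu_j$, and bounded otherwise.
\item For some $0<s<\pi/8$, as $\lambda\to\infty$ in $\Omega_s$,
\[
\Psi(\lambda)e^{i\theta\sigma_3}=\begin{pmatrix}1&1\\-ik&ik\end{pmatrix}\bigl(I+O(k^{-1})\bigr).
\]
\item $\liminf_{r\to\infty}r^{-2}\langle\log^+\|\Psi\|\rangle_r<\infty$.
\end{enumerate}
\end{rhp}

\begin{thm}\label{thm:main}
For admissible data the following are equivalent.
\begin{enumerate}
\item[(a)] Riemann--Hilbert problem \ref{rhp} has a solution at one point $(x,t)$ with $t\ne0$.
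\item[(b)] It has a solution at every $(x,t)\in\R^2$.
\item[(c)] $\sum_j\gamma_j^2<\infty$.
\end{enumerate}
When these hold, the first row of the solution is unique, and
\begin{equation}\label{eq:recon}
u(x,t)=\frac{\partial}{\partial x}\lim_{\Omega_s\ni\lambda\to\infty}2ik\bigl(1-\Psi_{11}e^{i\theta}\bigr)
\end{equation}
belongs to $L^2_{\rm loc}(\R^2)\cap C(\R;H^{-1}_{\rm loc})$ and solves \eqref{eq:kdv} in distributions. If the data are those of a real periodic $u_0\in L^2_{\rm loc}$, then (c) holds and $u$ is Bourgain's solution \cite{Bo} with initial value $u_0$. All of this also holds for the original formulation \cite[Riemann--Hilbert problem 6.6]{MN}.
\end{thm}

Outside the admissible class the criterion is potential theoretic. Put
\[
g_j=(\alpha_j,\beta_j)=(\sqrt{a_j},\sqrt{b_j}),\qquad \gp=\bigcup_jg_j,\qquad L=|\gp|.
\]
We always assume that the points of $E$ are Dirichlet regular for $\C\setminus E$, which is automatic in the locally finite case. Let $G(\lambda,\xi)$ be the Green function of $\C\setminus E$, with singularity $-\log|\lambda-\xi|$ and extended by zero to $E$. Define the Martin function $M$ and two constants, all possibly infinite, by
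\begin{equation}\label{eq:MWQ}
M(\lambda)=\im k+\frac1\pi\int_\gp G(\lambda,p^2)\,dp,\qquad
W=\sum_j\sup_{(a_j,b_j)}M,\qquad Q=\int_\gp M(p^2)p^2\,dp .
\end{equation}

\begin{thm}\label{thm:general}
Let $E$ be locally finite with $W<\infty$. Then statements (a) and (b) are each equivalent to $Q<\infty$. When they hold, the first row is unique and \eqref{eq:recon} gives the solution $u$ of the next theorem.
\end{thm}

In our last theorem the gaps may accumulate anywhere. The domain $\C\setminus E$ is of \emph{Widom type} if
\begin{equation}\label{eq:widom}
\sum_j\max_{[a_j,b_j]}G(-1,\cdot)<\infty .
\end{equation}
The set $E$ is \emph{homogeneous} if $|E\cap(\xi-\delta,\xi+\delta)|\ge c\delta$ for some $c>0$ and all $\xi\in E$, $\delta>0$. The complement of a homogeneous set is regular, is of Widom type, and satisfies the direct Cauchy theorem (DCT); see \cite{SY97} and \cite[Section 1.1]{EVY}. We use DCT only through Theorem \ref{thm:SY} below. Let $u_N$ be the finite gap solution of KdV determined by the first $N$ gaps and the first $N$ points of $D$.

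\begin{thm}\label{thm:kdv}
Suppose either that $L<\infty$ and $\C\setminus E$ is a regular Widom domain with DCT, or that $E$ is locally finite and $W<\infty$. Then for every divisor $D$:
\begin{enumerate}
\item $u_N$ converges in $C(\R;H^{-1}_{\rm loc})$ to $u=w_x+w^2-2w$, where $w$ is a Bohr almost periodic function on $\R^2$.
\item If $\sum\gamma_j<\infty$, then $u$ is itself Bohr almost periodic and solves \eqref{eq:kdv} in distributions.
\item Let $W<\infty$. If $Q<\infty$, then $u\in L^2_{\rm loc}(\R^2)$ and $u$ solves \eqref{eq:kdv} in distributions. If $Q=\infty$, then $u$ is not square integrable on any nonempty open subset of $\R^2$.
\item If $E$ is homogeneous, then $W<\infty$, and $Q<\infty$ if and only if $\sum\gamma_j^2<\infty$.
\end{enumerate}
\end{thm}

Sodin and Yuditskii \cite{SY95} described the reflectionless potentials with homogeneous spectrum and $\sum\gamma_j<\infty$. Almost periodic solutions of KdV with infinitely many gaps were constructed by Egorova \cite{Eg} and by Binder, Damanik, Goldstein and Luki\'c \cite{BDGL}. The closest earlier result is that of Eichinger, VandenBoom and Yuditskii \cite{EVY}. Assuming DCT and $W<\infty$, they construct a Baker--Akhiezer function when $\sum(b_j^{3/2}-a_j^{3/2})<\infty$, and a classical almost periodic solution when $\sum(b_j^{5/2}-a_j^{5/2})<\infty$. Weyl almost periodicity for Widom sets of finite total gap length is studied by Damanik, Li and Strungaru \cite{DLS}; see the account in \cite{Zh}. The flows of Kotani \cite{Ko} and Kong--Kotani--Zhang \cite{KKZ} need no reflectionless assumption, but they require several derivatives of the data. Without spectral assumptions almost periodicity can be lost \cite{CKV}.

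Part 2 of Theorem \ref{thm:kdv} is recorded for comparison with this literature. The new features are that the total gap length may be infinite and that the conditions are necessary as well as sufficient. For example, take $a_j=j^2$ and $\gamma_j=j^{-\delta}$ with $\delta\ge0$. The solutions of \cite{EVY} require $\delta>4$, their Baker--Akhiezer function requires $\delta>2$, and finite total gap length means $\delta>1$. The Riemann--Hilbert problem is solvable for $t\ne0$ exactly when $\delta>1/2$. In particular, admissibility alone does not imply existence. In the non-periodic case we characterize $u$ by the Riemann--Hilbert problem or as a finite gap limit, and we do not claim uniqueness among all distributional solutions.

Several of our tools are borrowed. The Abel map built from harmonic measure and the products of Green functions come from \cite{SY95,SY97}. The Green integrals representing Abelian integrals come from \cite{EVY}. Zhang \cite{Zh} uses such integrals, their Poisson representation and finite gap limits for the NLS hierarchy under gap moment conditions, and proves a weighted analogue of our bound $W\le CL$ for homogeneous sets. Relations between moments of $M$, Dirichlet integrals and gap lengths belong to the theory of comb mappings \cite{MO,KK}. The use of Miura variables and local smoothing at $H^{-1}$ regularity is familiar from \cite{BK,KMV}. The uniqueness argument is that of \cite{MN}.

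Section 2 reviews finite gap theory and bounds the Weyl functions. Section 3 contains the estimates on Green functions, and section 4 a Liouville type theorem. We solve the Riemann--Hilbert problem in section 5 and prove Theorem \ref{thm:kdv} in section 6. The necessary conditions are proved in section 7. In section 8 we return to the formulation of \cite{MN} and to periodic data.

\section{Finite Gap Theory and Weyl Functions}

For locally finite $E$, let $\mathcal S$ be the two-sheeted surface over $\C$ branched at the band ends. A function $f$ on $\mathcal S$ has two branches $f^\pm$ on $\C\setminus E$, and $(\mu_j,\ep_j)$ is the point over $\mu_j$ on the sheet $\ep_j$. Let $\mathcal L(D)$ be the space of meromorphic functions on $\mathcal S$ with at most simple poles at the points of $D$ and no other poles. Condition 1 says precisely that each row of $\Psi$ is $(f^-,f^+)$ for some $f\in\mathcal L(D)$.

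For general $E$, divisors $D$ and $D'=(\mu_j',\ep_j')_j$, and $\lambda\notin\R^+$, put
\begin{equation}
\Pi_D=\prod_j\frac{\sqrt{(\lambda-a_j)(\lambda-b_j)}}{\lambda-\mu_j},\qquad
R=\prod_j\frac{\lambda-\mu_j'}{\lambda-\mu_j},\qquad
J=\int_{\R^+\setminus E}\frac{d\xi}{|\xi-\lambda|}.
\end{equation}
Each factor is normalized to be $1$ at infinity. We write $\pm\gp$ for $\gp\cup(-\gp)$.

\begin{clm}\label{clm:J}
Suppose that $J(-1)<\infty$. Then the products converge, $|\log\Pi_D|\le J/2$ and $|\log R|\le J$. Moreover, $J\to0$ as $\lambda\to\infty$ in $\Omega_s$, and $\langle J\rangle_r$ is bounded for $r\ge1$. If $L<\infty$, then $kJ\to0$ in $\Omega_s$ and
\begin{equation}\label{eq:J}
J\le\int_{\pm\gp}\frac{dp}{|p-k|}\le\frac{2L}{\im k}.
\end{equation}
\end{clm}

\begin{proof}
The bounds on the products follow from $\log\frac{\lambda-b}{\lambda-a}=\int_a^b\frac{d\xi}{\xi-\lambda}$. Both limits follow by dominated convergence, because $|\xi-\lambda|\ge c_s(\xi+|\lambda|)$ in $\Omega_s$. The part of $\langle J\rangle_r$ coming from $\xi\le2r$ is bounded by scaling, and the rest is at most $CJ(-1)$. For \eqref{eq:J} use $2p/(p^2-k^2)=(p-k)^{-1}+(p+k)^{-1}$.
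\end{proof}

For locally finite $E$ with $L<\infty$, define
\begin{equation}\label{eq:weyl}
m_D^\pm=\pm ik\Pi_D+\sum_j\frac{\ep_j\rho_j}{\mu_j-\lambda},\qquad
\rho_j=\lim_{\lambda\to\mu_j}(\mu_j-\lambda)ik\Pi_D,\qquad
\Psi_D=\begin{pmatrix}1&1\\m_D^-&m_D^+\end{pmatrix}.
\end{equation}
The series converges by the next lemma. It cancels the pole at $(\mu_j,-\ep_j)$ when $\mu_j$ is inside its gap, and $\rho_j=0$ otherwise. Hence $m_D\in\mathcal L(D)$. Also $\det\Psi_D=2ik\Pi_D$. For arbitrary $E$ we set $E_N=\R^+\setminus\bigcup_{j\le N}(a_j,b_j)$, and we mark the objects belonging to $E_N$ by a subscript $N$.

\begin{lma}\label{lma:weyl}
Let $L<\infty$. For each set $E_N$, and for $E$ itself if it is locally finite,
\[
\sum_j\frac{|\rho_j|}{\mu_j}\le L,\qquad |m^\pm_D\mp ik|\le C(L,s)\quad(\lambda\in\Omega_s,\ |\lambda|\ge1).
\]
Furthermore, $m_{D,N}^\pm\mp ik\to0$ as $\lambda\to\infty$ in $\Omega_s$, uniformly in $N$ and $D$.
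\end{lma}

\begin{proof}
Put $q_j=\sqrt{\mu_j}$ and
\[
F(k)=\prod_{j\le N}\frac{(k-\alpha_j)(k+\beta_j)}{(k-q_j)(k+q_j)},\qquad\text{so that}\qquad \Pi_{D,N}^2=F(k)F(-k).
\]
The zeros and poles of $F$ interlace, so its residues $r_j^\pm$ at $\pm q_j$ are nonnegative. Expansion at infinity shows that their sum is $\sum_{j\le N}|g_j|$. Since
\[
|\rho_j|/\mu_j=2(r_j^+r_j^-)^{1/2}\le r_j^++r_j^-,
\]
the first bound holds for $E_N$. Fatou's lemma gives it for $E$. The second bound follows from the first and \eqref{eq:J}.

Now fix $n$ and write $F=F_1F_2$, where $F_1$ contains the factors with $\alpha_j<n$. For real $|k|\ge n+3L$ we have $|\log F_1|\le1/2$. Applying the residue sum to $F_2$, we obtain
\[
\sum_{q_j\ge n+3L}|\rho_j|/\mu_j\le2\,|\gp\cap[n,\infty)|.
\]
Thus the series in \eqref{eq:weyl} tends to zero in $\Omega_s$, uniformly in $N$ and $D$. So does $k(\Pi_{D,N}-1)$, by Claim \ref{clm:J}.
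\end{proof}

We use the following classical facts; see \cite{BBEIM} and \cite[Chapter 1]{GH}.

\begin{thm}\label{thm:fg}
Suppose that $E$ has finitely many gaps and that $D$ is a divisor. There are a smooth real solution $u$ of \eqref{eq:kdv}, divisors $D(x,t)$ with $D(0,0)=D$, and a meromorphic function $\psi(x,t,\cdot)$ on $\mathcal S$ with divisor $D(x,t)-D$. The branches of $\psi$ are real for $\lambda<0$, and
\begin{gather}
\psi_{xx}=(u-\lambda)\psi,\qquad \psi_t=(4\lambda+2u)\psi_x-u_x\psi,\qquad \psi_x/\psi=m_{D(x,t)},\label{eq:lax}\\
\psi^\pm e^{\mp i\theta}=1\pm\frac{V}{2ik}+O(k^{-2})\quad(\lambda\to\infty),\qquad V_x=u,\qquad V_t=3u^2-u_{xx},\label{eq:V}\\
u=\sum_j\bigl(a_j+b_j-2\mu_j(x,t)\bigr).\label{eq:trace}
\end{gather}
\end{thm}

Applied to $E_N$, this theorem defines $u_N$, $\psi_N$, $V_N$ and $D_N(x,t)$. We regard $D_N(x,t)$ as a point of $\mathcal T$ by keeping the points of $D$ in the gaps with $j>N$.

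\section{Estimates on Green Functions}

Let $\mathcal P$ denote the Poisson integral in the upper half of the $k$ plane. For $\xi$ in a gap and $\kappa>0$, the maximum principle gives
\begin{equation}\label{eq:poisson}
\begin{gathered}
G_N(k^2,\xi)=\mathcal P[G_N(p^2,\xi)],\qquad M_N(k^2)=\im k+\mathcal P[M_N(p^2)],\\
G_N(k^2,-\kappa^2)=\log\Bigl|\frac{k+i\kappa}{k-i\kappa}\Bigr|+\mathcal P[G_N(p^2,-\kappa^2)].
\end{gathered}
\end{equation}
In the $\lambda$ plane $\Delta\im k$ is the measure $2\,d\sqrt\xi$ on $\R^+$, so $M_N$ is harmonic off $E_N$. As $N\to\infty$ we have $G_N\uparrow G$ and $M_N\uparrow M$. By monotone convergence the first identity in \eqref{eq:poisson} holds for $G$ as well. Together with \eqref{eq:MWQ} it gives, for $\xi$ in a gap,
\begin{equation}\label{eq:mass}
\int_\R G(p^2,\xi)\,dp=2\pi M(\xi),\qquad \kappa\,G(-\kappa^2,\xi)\uparrow2M(\xi)\quad(\kappa\uparrow\infty).
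\end{equation}
We abbreviate $G_j^*(\kappa)=\max_{[a_j,b_j]}G(-\kappa^2,\cdot)$ and $Q_0=\int_\gp M(p^2)\,dp$.

\begin{lma}\label{lma:lower}
For every $\kappa>0$,
\begin{equation}\label{eq:lower}
\kappa\int_\gp G(-\kappa^2,p^2)p^2\,dp\ge\frac\pi{16}\sum_j\frac{\kappa^2\gamma_j^2}{\kappa^2+b_j}.
\end{equation}
Moreover, $Q\ge\frac\pi{32}\sum\gamma_j^2$, $L\le2W$ and $Q_0\le2W^2$. If $W<\infty$, then \eqref{eq:widom} holds.
\end{lma}

\begin{proof}
For $N\ge j$, extend $U=\mathcal P[G_N(p^2,-\kappa^2)]\ge0$ to the lower half plane by reflection. By \eqref{eq:poisson}, $-\Delta U=4\kappa(\kappa^2+p^2)^{-1}dp$ on $g_j$. The function
\[
U_j=\bigl|\im\sqrt{(k-\alpha_j)(k-\beta_j)}\bigr|-|\im k|
\]
vanishes on $\R\setminus g_j$ and at infinity, and $-\Delta U_j=2\,dp$ on $g_j$. The minimum principle in $\C\setminus(\R\setminus g_j)$ gives $U\ge2\kappa(\kappa^2+b_j)^{-1}U_j$. Hence
\[
G(-\kappa^2,p^2)\ge\frac{2\kappa}{\kappa^2+b_j}\sqrt{(p-\alpha_j)(\beta_j-p)},\qquad p\in g_j .
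\]
The integral of the square root against $p^2\,dp$ is at least $\frac\pi8|g_j|^2(\frac{\alpha_j+\beta_j}2)^2=\frac\pi{32}\gamma_j^2$. This proves \eqref{eq:lower}. By \eqref{eq:mass}, $M(p^2)$ is at least the square root, which gives the bounds on $Q$ and $L$. Finally, $Q_0\le WL$ and $G_j^*(1)\le2\sup_{(a_j,b_j)}M$.
\end{proof}

Our upper bounds come from a weighted energy identity. Let $(v,f)$ be one of the pairs $(M_N(p^2),1)$ and $(G_N(p^2,-1),2/(1+p^2))$. The function $v$ is even and compactly supported. It is smooth except for square root behavior at finitely many points. By \eqref{eq:poisson}, the outward normal derivative of $\mathcal Pv$ equals $f$ where $v>0$. The Dirichlet form of two Poisson integrals is
\[
\mathcal E(v_1,v_2)=\frac1{2\pi}\iint\frac{(v_1(p)-v_1(q))(v_2(p)-v_2(q))}{(p-q)^2}\,dp\,dq .
\]
For a real polynomial $\chi$, Green's formula gives $\mathcal E(\chi^2v,v)=\int\chi^2vf$. Put
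\[
K(p)=\int_{\R\setminus\pm\gp}\frac{dq}{(p-q)^2}.
\]
Then
\begin{equation}\label{eq:energy}
\frac1\pi\int_{\pm\gp}\chi^2v^2K\le\mathcal E(\chi v,\chi v)
=\int\chi^2vf+\frac1{2\pi}\iint v(p)v(q)\Bigl(\frac{\chi(p)-\chi(q)}{p-q}\Bigr)^2dp\,dq .
\end{equation}
The inequality keeps only the pairs $(p,q)$ with exactly one point in $\pm\gp$. The equality follows by expanding $\mathcal E(\chi v,\chi v)-\mathcal E(\chi^2v,v)$.

\begin{lma}\label{lma:moment}
If $L<\infty$, then $\int_\gp G(-1,p^2)(1+p^2)\,dp<\infty$.
\end{lma}

\begin{proof}
Take $v=G_N(p^2,-1)$ and $I_n=\int p^{2n}v\,dp$. Since $\pm\gp$ has measure $2L$, we have $K\ge2/L$. By the Cauchy--Schwarz inequality, $I_n^2\le2L\int p^{4n}v^2$. So \eqref{eq:energy} with $\chi=1$ and with $\chi=p^2$ gives
\[
I_0^2\le2\pi L^2I_0,\qquad I_1^2\le\pi L^2(2+I_0/\pi)I_1 .
\]
Thus $I_0$ and $I_1$ are bounded independently of $N$.
\end{proof}

\begin{defn}
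The set $E$ is \emph{thick} if $|E\cap(a_j-\gamma_j,a_j)|\ge c_0\gamma_j$ for some $c_0>0$ and all $j$.
\end{defn}

Homogeneous sets are thick. Admissible sets are thick as well, because all but finitely many of their bands have length at least $\gamma_*$.

\begin{prop}\label{prop:thick}
If $E$ is thick, then with constants depending only on $c_0$,
\begin{equation}\label{eq:upper}
\kappa\sum_jG_j^*(\kappa)\le C\sum_j\frac{\kappa^2|g_j|}{\kappa^2+b_j},\qquad W\le CL,\qquad Q\le C\Bigl(\sum_j\gamma_j^2+L^4\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Thickness gives $a_j\ge c_0\gamma_j$, so $b_j\le Ca_j$. The square roots of the points of $E\cap(a_j-\gamma_j,a_j)$ form a set of measure at least $c_0|g_j|$, lying within distance $C|g_j|$ of $g_j$. Hence $K\ge c/|g_j|$ on $\pm g_j$.

Let $v(p)=G_N(p^2,-\kappa^2)$. At a real $q$ with $q^2$ inside a band of $E_N$, the inward normal derivative of $G_N(k^2,-\kappa^2)$ is
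\[
\frac{2\kappa}{\kappa^2+q^2}+\frac1\pi\int\frac{v(p)\,dp}{(p-q)^2}.
\]
Its integral over all such $q$ is $2\pi$, because harmonic measure has mass one. The first term has integral $2\pi$ over $\R$. Therefore
\begin{equation}\label{eq:flux0}
\frac1\pi\int_{\pm\gp}vK\le\int_{\pm\gp}\frac{2\kappa\,dq}{\kappa^2+q^2}.
\end{equation}
In the variable $z=1/(\xi+\kappa^2)$, the function $G_N(\xi,-\kappa^2)$ is the Green function, with pole at infinity, of the complement of a real compact set. Up to a constant it is an average of functions $\log|z-z'|$, so it is concave on each gap. Its mean in $z$ over a gap is thus at least half its maximum there. Since $b_j\le Ca_j$, the map $p\mapsto z$ has bounded distortion on $g_j$. Hence $\max_{g_j}v\le C|g_j|^{-1}\int_{g_j}v$. Inserting this in \eqref{eq:flux0} and letting $N\to\infty$ proves the first estimate. The second follows from \eqref{eq:mass} as $\kappa\to\infty$.

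For the third estimate take $v=M_N(p^2)$ and $\chi=p$ in \eqref{eq:energy}. Since $\beta_j|g_j|\le\gamma_j$,
\[
(2Q_N)^2\le\int_{\pm\gp}p^2v^2K\int_{\pm\gp}\frac{p^2}{K}\le C(Q_N+Q_0^2)\sum_j\gamma_j^2 .
\]
Now use $Q_0\le CL^2$ and let $N\to\infty$.
\end{proof}

\section{Phragm\'en--Lindel\"of Theorem}

We need a subharmonic form of the argument in \cite[Sections 4 and 5]{MN}.

\begin{lma}\label{lma:PL}
Let $f\ge0$ be subharmonic on $\C$ and bounded on $\Omega_s$ for some $s<\pi/8$. If $\liminf r^{-2}\langle f\rangle_r<\infty$, then $f$ is constant.
\end{lma}

\begin{proof}
By the Poisson inequality there are $r_n\to\infty$ with $f\le Cr_n^2$ on $|\lambda|\le r_n/2$. In the sector $|\arg\lambda|\le\pi/8$ we have $\re\lambda^3\ge c|\lambda|^3$. Apply the maximum principle to $f-\delta\re\lambda^3$ in the part of this sector where $|\lambda|\le r_n/2$. Letting $n\to\infty$ and then $\delta\downarrow0$ shows that $f$ is bounded on $\C$. A bounded subharmonic function on $\C$ is constant.
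\end{proof}

\begin{lma}\label{lma:entire}
Let $E$ be locally finite with $L<\infty$. If $\Psi$ and $\tilde\Psi$ satisfy condition 1 and $\det\Psi=2ik\Pi_D$, then $\tilde\Psi\Psi^{-1}$ is entire.
\end{lma}

\begin{proof}
Each entry has the form $(f^-g^+-f^+g^-)/(2ik\Pi_D)$ with $f,g\in\mathcal L(D)$. This expression is invariant under exchange of the sheets, so it has no jump. At a point $\mu_j$ inside a gap, the numerator has at most a simple pole and the denominator has a simple pole. At a band end $e$ the quotient is $O(|\lambda-e|^{-1/2})$, whether or not $e$ is one of the $\mu_j$. All of these singularities are removable.
\end{proof}

\section{Inverse Spectral Theory}

In this section we assume $L<\infty$ and \eqref{eq:widom}. Both follow from $W<\infty$, by Lemma \ref{lma:lower}. By Lemma \ref{lma:moment} and Harnack's theorem, the functions $M$ and
\[
M^{(1)}(\lambda)=\im k^3+\frac3\pi\int_\gp G(\lambda,p^2)p^2\,dp
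\]
are harmonic in $\C\setminus E$. There they are the locally uniform limits of $M_N$ and $M_N^{(1)}$.

Let $\mathcal C_j$ be the circle with diameter $[-1,c]$, where $c\in(a_j,b_j)$. For $f$ harmonic near $\mathcal C_j$, define the flux $\fl_jf=\frac1{2\pi}\oint_{\mathcal C_j}\partial_nf\,|d\lambda|$. Let $\omega_j$ be the harmonic measure of $E\cap[0,a_j]$ in $\C\setminus E$. The measure $\frac1{2\pi}\Delta G(\cdot,\xi)$ is harmonic measure at $\xi$ minus $\delta_\xi$. So for $\xi\ne c$ in a closed gap,
\begin{equation}\label{eq:flG}
\fl_jG(\cdot,\xi)=\omega_j(\xi)-\one_{\xi<c}.
\end{equation}

\begin{defn}
The Abel map $\A=(\A_j)_j$ and the frequencies $\eta=(\eta_j)_j$, $\zeta=(\zeta_j)_j$ are
\[
\A_j(D)=\frac12\sum_i\ep_i\bigl(\omega_j(\mu_i)-\omega_j(a_i)\bigr)\bmod1,\qquad \eta_j=\fl_jM,\qquad\zeta_j=4\fl_jM^{(1)} .
\]
\end{defn}

If $f\ge0$ is harmonic off $[0,a_j]\cup[b_j,\infty)$, Harnack's inequality gives $|\fl_jf|\le C_jf(-1)$. By \eqref{eq:flG}, the term with $i\ne j$ is therefore at most $C_jG_i^*(1)$ in modulus. Thus $\A$ is well defined and continuous on $\mathcal T$.

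\begin{thm}[Sodin--Yuditskii \cite{SY95,SY97}; see {\cite[Section 1.1]{EVY}}]\label{thm:SY}
If $\C\setminus E$ is a regular Widom domain with DCT, then $\A$ is injective.
\end{thm}

Given $D$, $D'$, $x$ and $t$, define a signed measure on the closed gaps, and a function, by
\begin{equation}\label{eq:nu}
d\nu=\frac1\pi(x+12t\xi)\,d\sqrt\xi+\frac12\sum_j\bigl(\ep_j'\delta_{\mu_j'}-\ep_j\delta_{\mu_j}\bigr),\qquad
H=\im\theta+\int G(\cdot,\xi)\,d\nu(\xi).
\end{equation}
Equivalently, $H=xM+4tM^{(1)}+\frac12\sum_j(\ep_j'G(\cdot,\mu_j')-\ep_jG(\cdot,\mu_j))$.

\begin{lma}\label{lma:abel}
The fluxes $\fl_j(\frac12\log|R|-H)$, taken with $c\ne\mu_j,\mu_j'$, are all integers if and only if
\begin{equation}\label{eq:abel}
\A(D')=\A(D)-x\eta-t\zeta\pmod 1.
\end{equation}
\end{lma}

\begin{proof}
By \eqref{eq:flG}, the flux of $\frac12\sum_i\ep_iG(\cdot,\mu_i)$ is $\A_j(D)+\frac12\ep_j\one_{\mu_j>c}$ modulo $1$. The flux of $\log|R|$ is $\one_{\mu_j>c}-\one_{\mu_j'>c}$. Since $\frac12(1+\ep_j)$ and $\frac12(1+\ep_j')$ are integers, the total is $\A_j(D)-\A_j(D')-x\eta_j-t\zeta_j$ modulo $1$.
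\end{proof}

\begin{prop}\label{prop:jacobi}
For every $D$, $x$ and $t$, equation \eqref{eq:abel} has a solution $D'$. If $\A$ is injective, denote this solution by $D(x,t)$. Then $D_N(x,t)\to D(x,t)$ locally uniformly on $\R^2$, and $F(D(x,t))$ is Bohr almost periodic for every continuous $F:\mathcal T\to\R$.
\end{prop}

\begin{proof}
Consider $E_N$ with $D'=D_N(x,t)$. Comparing divisors and values at infinity gives $\psi_N^+\psi_N^-=R$. The function $\frac12\log|\psi_N^+/\psi_N^-|+H_N$ is harmonic off $E_N$, since its logarithmic singularities cancel. It tends to zero on the bands, where $\psi_N^-=\overline{\psi_N^+}$. It tends to zero at the band ends, where the quotient tends to $\pm1$, and at infinity by \eqref{eq:V}. So it vanishes identically, and
\begin{equation}\label{eq:modN}
\log|\psi_N^\pm|=\tfrac12\log|R|\mp H_N .
\end{equation}
Since $\psi_N^+$ is single valued off $E_N$, Lemma \ref{lma:abel} shows that
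\[
\A_{j,N}(D_N(x,t))=\A_{j,N}(D)-x\eta_{j,N}-t\zeta_{j,N},\qquad j\le N .
\]
For fixed $j$ the frequencies converge to $\eta_j$ and $\zeta_j$. Applying the Harnack bound to $(G-G_N)(\cdot,\mu_i)\ge0$ gives
\[
\sup_{\mathcal T}|\A_j-\A_{j,N}|\le C_j\sum_i\max_{[a_i,b_i]}(G-G_N)(-1,\cdot).
\]
The right side tends to zero, by Dini's theorem and \eqref{eq:widom}. Hence, whenever $(x_N,t_N)\to(x,t)$, every limit point of $D_N(x_N,t_N)$ solves \eqref{eq:abel}. Since $\mathcal T$ is compact, this gives existence, and it gives locally uniform convergence when $\A$ is injective.

In that case $F\circ\A^{-1}$ is continuous on a compact subset of a product of circles. It is therefore a uniform limit of trigonometric polynomials, which proves the last assertion.
\end{proof}

We can now write down the solution. Let $E$ be locally finite with $W<\infty$, and suppose that $Q<\infty$ or $t=0$. With $|t|Q$ read as zero when $t=0$,
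\begin{equation}\label{eq:Mnu}
\int M\,d|\nu|\le W+\frac{|x|}\pi Q_0+\frac{12}\pi|t|Q<\infty .
\end{equation}
For $\im k>0$ and $\xi$ in a closed gap, put
\[
\mathcal G(k,\xi)=\frac1{\pi i}\int_\R\frac{G(p^2,\xi)}{p-k}\,dp .
\]
By \eqref{eq:poisson} and \eqref{eq:mass},
\begin{equation}\label{eq:cG}
\re\mathcal G=G(k^2,\xi),\qquad|\mathcal G|\le\frac{2M(\xi)}{\im k},\qquad k\mathcal G\to2iM(\xi)\quad(\lambda\to\infty\text{ in }\Omega_s).
\end{equation}
For any solution $D'$ of \eqref{eq:abel}, define
\begin{equation}\label{eq:psi}
\psi^\pm=\exp\Bigl(\pm i\theta+\frac12\log R\mp\int\mathcal G(k,\xi)\,d\nu(\xi)\Bigr),\qquad
\Psi=\Psi_{D'}\begin{pmatrix}\psi^-&0\\0&\psi^+\end{pmatrix}.
\end{equation}

\begin{prop}\label{prop:exist}
Under these assumptions $\Psi$ solves Riemann--Hilbert problem \ref{rhp}. Moreover, $\Psi=Y\Psi_D$, where $Y$ is entire, $\det Y=1$, and
\begin{equation}\label{eq:Y}
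\log\|Y(\lambda)\|\le C(1+|\lambda|^{3/2}),\qquad\langle\log^+\|\Psi_D^{\pm1}\|\rangle_r\le C\log r\quad(r\ge2).
\end{equation}
These constants, and the constant in condition 2 for $|\lambda|\ge1$, depend only on $s$, $x$, $t$ and upper bounds for $W$ and $|t|Q$.
\end{prop}

\begin{proof}[Proof of condition 1]
We have $\log|\psi^\pm|=\frac12\log|R|\mp H$. This function is harmonic in $\C\setminus E$, apart from the singular terms
\[
\tfrac12(1\pm\ep_j')\log|\lambda-\mu_j'|-\tfrac12(1\pm\ep_j)\log|\lambda-\mu_j|,
\]
whose coefficients are integers. The circles $\mathcal C_j$ generate the homology of $\C\setminus E$. By Lemma \ref{lma:abel}, $\psi^+$ therefore continues to a single valued meromorphic function on $\C\setminus E$. So does $\psi^-=R/\psi^+$.

For $\xi>b_j$, Harnack's inequality on $\mathcal C_j$ and the maximum principle give $G(\lambda,\xi)\le C_jG(-1,\xi)$ inside $\mathcal C_j$. So the contributions of the distant gaps to $H$ are uniformly small there. The contribution of each single gap tends to zero at $E$. Hence $H$ tends to zero at every point of $E$.

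By reflection, $\psi^\pm$ continue analytically across each open band from either side, with $|\psi^\pm|^2=R>0$ on the band. They are real for $\lambda<0$, so $\psi^\pm(\bar\lambda)=\overline{\psi^\pm(\lambda)}$. It follows that
\[
\psi^\mp_+=R/\psi^\pm_+=\overline{\psi^\pm_+}=\psi^\pm_- .
\]
Near a band end $|\psi^\pm|$ is comparable to $|R|^{1/2}$. Thus $\psi^\pm$ are the branches of a meromorphic function $\psi$ on $\mathcal S$ with divisor $D'-D$. Both $\psi$ and $m_{D'}\psi$ belong to $\mathcal L(D)$.
\end{proof}

\begin{proof}[Proof of condition 2]
By \eqref{eq:J}, \eqref{eq:Mnu} and \eqref{eq:cG}, $\psi^\pm e^{\mp i\theta}=1+O(k^{-1})$ in $\Omega_s$. By Lemma \ref{lma:weyl}, $m_{D'}^\pm=\pm ik+O(1)$ there. These two statements give condition 2.
\end{proof}

\begin{proof}[Proof of condition 3 and of \eqref{eq:Y}]
The matrix $Y=\Psi\Psi_D^{-1}$ is entire by Lemma \ref{lma:entire}, and $\det Y=R\,\Pi_{D'}/\Pi_D=1$. Put $y=\im k$. Since $\mu_j/|\mu_j-\lambda|\le1+|k|^2/y^2$, Lemma \ref{lma:weyl} gives
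\[
\log^+\|\Psi_D^{\pm1}\|\le J+C\log(2+|k|+1/y).
\]
With Claim \ref{clm:J}, this proves the second bound in \eqref{eq:Y}. The same estimate holds for $D'$, so
\[
\log^+\|Y(k^2)\|\le|\theta|+\int G(k^2,\xi)\,d|\nu|(\xi)+3J+C\log(2+|k|+1/|y|).
\]
By evenness this holds in both half planes. The left side is subharmonic in $k$, and we average it over a unit disc. By \eqref{eq:J}, the area integral of $J$ over the disc is at most $4\pi L$. By \eqref{eq:poisson} and \eqref{eq:mass}, the integral of $G(k^2,\xi)$ over any horizontal line is $2\pi M(\xi)$. So the area integral of the second term is at most $4\pi\int M\,d|\nu|$. This proves the first bound in \eqref{eq:Y}, and condition 3 follows.
\end{proof}

\begin{thm}\label{thm:unique}
Under the assumptions of Proposition \ref{prop:exist}, every solution of Riemann--Hilbert problem \ref{rhp} has the form $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)\Psi$ with $c$ independent of $\lambda$. The Abel map is injective whenever $E$ is locally finite and $W<\infty$.
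\end{thm}

\begin{proof}
Let $\tilde\Psi$ be a solution. By Lemma \ref{lma:entire}, $X=\tilde\Psi\Psi^{-1}$ is entire. By condition 2,
\[
X=\begin{pmatrix}1+O(k^{-1})&O(k^{-2})\\O(1)&1+O(k^{-1})\end{pmatrix}
\]
in some $\Omega_s$ with $s<\pi/8$. Condition 3 for $\tilde\Psi$ and \eqref{eq:Y} allow us to apply Lemma \ref{lma:PL} to $\log^+\|X\|$. So $X$ is bounded, hence constant, and it has the stated form.

Suppose that $\A(D')=\A(D)$. At $x=t=0$ the construction \eqref{eq:psi} can then be carried out with $D'$ and also with $D$. The second choice gives the first row $(1,1)$. Hence the function $\psi$ obtained from the first choice is $1$, and its divisor $D'-D$ vanishes.
\end{proof}

\section{Cauchy Problem for the KdV Equation}

We now prove Theorem \ref{thm:kdv}. Under either of its hypotheses $\A$ is injective, so all of Proposition \ref{prop:jacobi} applies. For $\kappa\ge1$ the function $\psi_N^+(x,t,-\kappa^2)$ is positive. Put
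\[
\ell_N^\kappa=\log\psi_N^+(x,t,-\kappa^2)+\kappa x-4\kappa^3t,\qquad
w_N^\kappa=\partial_x\ell_N^\kappa=m^+_{D_N(x,t),N}(-\kappa^2)+\kappa .
\]
With the indices suppressed, the two differential equations in \eqref{eq:lax} become
\begin{equation}\label{eq:miura}
u=w_x+w^2-2\kappa w,\qquad \ell_t=2w^3-6\kappa w^2-w_{xx}.
\end{equation}
By Lemma \ref{lma:weyl} there is a bounded function $\delta(\kappa)$, tending to zero as $\kappa\to\infty$, such that $|w_N^\kappa|\le\delta(\kappa)$ for all $N$, $x$ and $t$.

\begin{proof}[Proof of part 1]
Define
\[
\Lambda^\kappa(D)=\frac12\sum_j\Bigl(\log\frac{\kappa^2+\mu_j}{\kappa^2+a_j}-\ep_jG(-\kappa^2,\mu_j)\Bigr),\qquad
d_n(\kappa)=\frac1\pi\int_\gp G(-\kappa^2,p^2)p^{2n}\,dp .
\]
By Harnack's inequality, $G(-\kappa^2,\xi)\le C_\kappa G(-1,\xi)$ on the gaps. So $d_0$ and $d_1$ are finite by Lemma \ref{lma:moment}, and $\Lambda^\kappa$ is continuous on $\mathcal T$ by \eqref{eq:widom}. The same quantities formed with $G_N$ converge to these, uniformly on $\mathcal T$, by monotone convergence and Dini's theorem. From \eqref{eq:modN} and Proposition \ref{prop:jacobi} we conclude that $\ell_N^\kappa$ converges locally uniformly to
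\begin{equation}\label{eq:ell}
\ell^\kappa=-d_0(\kappa)x-12d_1(\kappa)t+\Lambda^\kappa(D(x,t))-\Lambda^\kappa(D).
\end{equation}

For $\kappa'>\kappa$, subtracting the two expressions for $u_N$ in \eqref{eq:miura} gives $|\partial_x(w_N^\kappa-w_N^{\kappa'})|\le C\kappa'$. Hence
\[
|w_N^\kappa(x+h,t)-w_N^\kappa(x,t)|\le2\delta(\kappa')+C\kappa'|h| .
\]
Since $\kappa'$ is arbitrary, the difference quotients of $\ell_N^\kappa$ in $x$ converge to $w_N^\kappa$ as $h\to0$, uniformly in $N$, $x$ and $t$. It follows that $w_N^\kappa$ converges locally uniformly to $w^\kappa=\partial_x\ell^\kappa$. It also follows that $w^\kappa$ is a uniform limit on $\R^2$ of difference quotients of $\ell^\kappa$. These are almost periodic by \eqref{eq:ell} and Proposition \ref{prop:jacobi}. The first equation of \eqref{eq:miura} now gives part 1 with $w=w^1$. Both equations of \eqref{eq:miura} hold for the limits, in distributions, for every $\kappa\ge1$.
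\end{proof}

\begin{proof}[Proof of part 2]
If $\sum\gamma_j<\infty$, then $F=\sum_j(a_j+b_j-2\mu_j)$ is continuous on $\mathcal T$. By \eqref{eq:trace}, $u_N\to F(D(x,t))$ locally uniformly. So \eqref{eq:kdv} passes to the limit, and $u$ is almost periodic.
\end{proof}

\begin{proof}[Proof of part 3]
Suppose first that $Q<\infty$. Comparing \eqref{eq:V} with \eqref{eq:modN} as $\lambda\to-\infty$, and using \eqref{eq:mass}, gives $V_N=4\int M_N\,d\nu_N$. By \eqref{eq:Mnu} for $E_N$ and the inequality $M_N\le M$, the functions $V_N$ are locally bounded, uniformly in $N$. For a test function $\varphi\ge0$, \eqref{eq:V} gives
\[
3\iint u_N^2\varphi=-\iint V_N(\varphi_t+\varphi_{xxx})\le C_\varphi .
\]
Therefore $u\in L^2_{\rm loc}(\R^2)$.

Take $\kappa=1$ and put $z=w^2-2w$, so that $u=w_x+z$. Then $w_x\in L^2_{\rm loc}(\R^2)$. Differentiating the second equation of \eqref{eq:miura} gives
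\begin{equation}\label{eq:gardner}
w_t+w_{xxx}=6zw_x .
\end{equation}
Let the subscript $\epsilon$ denote mollification in $(x,t)$. Mollifying \eqref{eq:gardner} and multiplying by $2(w_\epsilon-1)$, we find
\[
(\partial_t+\partial_x^3)(w_\epsilon^2-2w_\epsilon)=3\,\partial_x\bigl((\partial_xw_\epsilon)^2\bigr)+12(w_\epsilon-1)(zw_x)_\epsilon .
\]
As $\epsilon\to0$, $w_\epsilon$ converges locally uniformly, while $\partial_xw_\epsilon$ and $(zw_x)_\epsilon$ converge in $L^2_{\rm loc}$. Hence $z_t+z_{xxx}=3(w_x^2+z^2)_x$. Adding the $x$ derivative of \eqref{eq:gardner} gives \eqref{eq:kdv}.

Conversely, suppose that $u\in L^2(O)$ for a nonempty open set $O$. Then $w^\kappa_x\in L^2_{\rm loc}(O)$. Choose a real $\chi\in C_c^\infty(O)$ which equals $1$ on a disc. Multiply the first equation of \eqref{eq:miura} by $\chi^2w^\kappa$ and integrate. With $w=w^\kappa$ the result is
\[
\iint\chi^2(2\kappa-w)w^2=-\iint\chi^2wu-\iint\chi\chi_xw^2\le C\|\chi w\|_2 .
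\]
So $\|\chi w^\kappa\|_2=O(\kappa^{-1})$ as $\kappa\to\infty$. Let $\varphi$ be a test function supported in the disc, with $\iint\varphi=1$. The second equation of \eqref{eq:miura} now gives $\iint\ell^\kappa\varphi_t=O(\kappa^{-1})$.

On the other hand, $|\Lambda^\kappa|\le(L+W)/\kappa$ by \eqref{eq:J} and \eqref{eq:mass}. So \eqref{eq:ell} gives $\iint\ell^\kappa\varphi_t=12d_1(\kappa)+O(\kappa^{-1})$. Thus $\kappa d_1(\kappa)$ is bounded. By \eqref{eq:mass} it increases to $2Q/\pi$, and so $Q<\infty$.
\end{proof}

\begin{proof}[Proof of part 4]
A homogeneous set is thick, so this follows from Lemma \ref{lma:lower} and Proposition \ref{prop:thick}.
\end{proof}

\begin{prop}\label{prop:recon}
If $E$ is locally finite and $W+Q<\infty$, then \eqref{eq:recon} gives the solution $u$ of Theorem \ref{thm:kdv}.
\end{prop}

\begin{proof}
Put $V=4\int M\,d\nu$, with $D'=D(x,t)$. By \eqref{eq:psi}, \eqref{eq:cG}, Claim \ref{clm:J} and dominated convergence, the limit in \eqref{eq:recon} is $V$. In the same way $-2\kappa\ell^\kappa\to V$ as $\kappa\to\infty$, boundedly on compact sets. Since $w^\kappa\to0$ uniformly, letting $\kappa\to\infty$ in $u=w^\kappa_x+(w^\kappa)^2-2\kappa\ell^\kappa_x$ gives $u=V_x$.
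\end{proof}

\begin{rmk}
The potential $u(\cdot,t)$ has the expected spectral data. The proof of part 1 applies to $\psi_N^-$ as well. At $\lambda=-\kappa^2$ it gives $C^1$ solutions $\psi^\pm$ of the Schr\"odinger equation. They are comparable to $e^{\mp(\kappa+d_0)x}$, and their logarithmic derivatives are bounded and differ by $2\kappa\Pi_{D(x,t)}$. They therefore form the resolvent kernel of $-\partial_x^2+u(\cdot,t)$, defined by its quadratic form on $H^1(\R)$. By analytic continuation, the diagonal of this kernel is $i/(2k\Pi_{D(x,t)})$. This function is holomorphic off $E$, with nonzero imaginary boundary values almost everywhere on $E$. So the operator is reflectionless on $E$, and its spectrum is $E$ when $E$ is locally finite or homogeneous.
\end{rmk}

\section{Necessary Conditions for Solvability}

\begin{prop}\label{prop:nec}
Let $E$ be locally finite with $J(-1)<\infty$. Suppose that Riemann--Hilbert problem \ref{rhp} has a solution at $(x,t)$, where $t\ne0$. Then for all large $\kappa$,
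\begin{equation}\label{eq:nec}
\frac{12|t|}\pi\,\kappa\int_\gp G(-\kappa^2,p^2)p^2\,dp\le C+\kappa\sum_j(1+|x||g_j|)\,G_j^*(\kappa).
\end{equation}
\end{prop}

\begin{proof}
Let $(\psi^-,\psi^+)$ be the first row of a solution. Replacing $\psi^\pm(\lambda)$ by $\frac12(\psi^\pm(\lambda)+\overline{\psi^\pm(\bar\lambda)})$ preserves membership in $\mathcal L(D)$, the asymptotics and the growth condition. So we may assume that $\psi^\pm(\bar\lambda)=\overline{\psi^\pm(\lambda)}$. The jump relation then gives $\psi^-_+=\overline{\psi^+_+}$ on the bands.

We first locate the zeros of $\psi$. The product $\psi^+\psi^-$ is meromorphic on $\C$, with at most simple poles at the $\mu_j$. It is real on $\R$ and nonnegative on the bands. Hence $(\lambda-\mu_j)\psi^+\psi^-$ is analytic near $[a_j,b_j]$, is $\le0$ just left of $a_j$, and is $\ge0$ just right of $b_j$. It therefore vanishes at some $\mu_j'\in[a_j,b_j]$. With $R$ formed from these points, $F=\psi^+\psi^-/R$ is entire. By Claim \ref{clm:J} and conditions 2 and 3, $F\to1$ in $\Omega_s$ and Lemma \ref{lma:PL} applies to $\log^+|F|$. So $F\equiv1$. Consequently $\psi$ has divisor $D'-D$, where $D'=(\mu_j',\ep_j')_j$ for suitable signs.

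Now consider
\[
h=\tfrac12\log|\psi^+/\psi^-|+\im\theta .
\]
This function tends to zero at each point of $E$, since $|\psi^+|=|\psi^-|\ne0$ inside the bands and $\psi^+/\psi^-\to\pm1$ at their ends. It is $O(k^{-1})$ in $\Omega_s$. Since $\psi^+\psi^-=R$,
\begin{equation}\label{eq:hgrowth}
|h|\le\log^+\max(|\psi^+|,|\psi^-|)+J+|\theta| .
\end{equation}
In $\C\setminus E$ we have $\Delta h=2\pi\nu$, with $\nu$ as in \eqref{eq:nu}. On the gaps,
\[
\sgn(t)\,d\nu\ge\frac{12|t|}\pi\,\xi\,d\sqrt\xi-d\tau,\qquad\text{where}\quad
d\tau=|x|\,d\sqrt\xi+\frac12\sum_j(\delta_{\mu_j}+\delta_{\mu_j'}).
\]
We may assume that the sum in \eqref{eq:nec} is finite for some $\kappa$. Then $U=\int G(\cdot,\xi)\,d\tau\ge0$ is a Green potential, and $\Delta U=-2\pi\tau$ in $\C\setminus E$. For each $N$ the function
\[
S=\sgn(t)\,h+\frac{12|t|}\pi\int_\gp G_N(\cdot,p^2)p^2\,dp-U
\]
is therefore subharmonic in $\C\setminus E$. Its middle term is bounded and continuous, and it vanishes on $E$. So $\limsup S\le0$ at each point of $E$, and $\max(S,0)$, extended by zero to $E$, is subharmonic on $\C$. This function is bounded in $\Omega_s$. By \eqref{eq:hgrowth} it satisfies the growth hypothesis of Lemma \ref{lma:PL}. It is thus constant, and the constant is zero.

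We have shown that $S\le0$. Evaluate at $\lambda=-\kappa^2$, use $h=O(\kappa^{-1})$, and let $N\to\infty$. This gives \eqref{eq:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $Q<\infty$, then (b) holds by Propositions \ref{prop:jacobi} and \ref{prop:exist}. The uniqueness and reconstruction statements are Theorem \ref{thm:unique} and Proposition \ref{prop:recon}. Clearly (b) implies (a). If (a) holds, then Proposition \ref{prop:nec} applies, because $L\le2W$. By \eqref{eq:mass}, the right side of \eqref{eq:nec} is at most $C+2(1+|x|L)W$, and the left side increases to $24|t|Q/\pi$. So $Q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
Let the data be admissible. Then $E$ is thick, $\sum1/a_j<\infty$, and $|g_j|\le\gamma_j/\sqrt{b_j}$. If (c) holds, then $L<\infty$ by the Cauchy--Schwarz inequality, and $W+Q<\infty$ by Proposition \ref{prop:thick}. Theorems \ref{thm:general} and \ref{thm:kdv} give (b), the uniqueness of the first row, and the properties of $u$.

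Now assume (a). We do not yet know that $L$ or $W$ is finite. However, $J(-1)\le\gamma_*\sum1/a_j<\infty$, and the $|g_j|$ are bounded. Put $s_j=\kappa^2/(\kappa^2+b_j)$. Combining \eqref{eq:lower}, \eqref{eq:nec} and \eqref{eq:upper}, we obtain constants independent of $\kappa$ such that
\[
\sum_js_j\gamma_j^2\le C+C\sum_js_j\frac{\gamma_j}{\sqrt{b_j}}\le C+\frac12\sum_js_j\gamma_j^2+\frac{C^2}2\sum_j\frac1{b_j}.
\]
The sum on the left is finite for each $\kappa$, so it is bounded as $\kappa\to\infty$. Since $s_j\uparrow1$, this proves (c). The two remaining assertions are proved in the next section.
\end{proof}

\section{The Original Formulation and Periodic Potentials}

Let the data be admissible. Let $f^\pm$ be the product of the factors $1-\lambda/\mu_j$ over the points $\mu_j\in(a_j,b_j)$ with $\ep_j=\pm1$. Let $f^0$ be the same product over the $\mu_j$ at band ends. Up to a constant diagonal factor, which plays no role, the matrix $B$ of \cite{MN} is
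\[
B=\frac{\sqrt{f^0}}{\sqrt[4]{P}}\begin{pmatrix}f^-&0\\0&f^+\end{pmatrix},\qquad
P=\lambda\prod_j\Bigl(1-\frac\lambda{a_j}\Bigr)\Bigl(1-\frac\lambda{b_j}\Bigr).
\]
The unknown in \cite[Riemann--Hilbert problem 6.6]{MN} is $\Phi=\Psi Be^{i\theta\sigma_3}$. It is required to be holomorphic off $\R^+$, with continuous boundary values away from the band ends $e$, where it is $O(|\lambda-e|^{-1/4})$. Its jump is, by construction, the one it acquires when $\Psi$ jumps by $\sigma_1$ on the bands and has no jump on the gaps. The entries of $B$ have size $|\lambda-e|^{1/4}$ if $e$ is one of the $\mu_j$, and size $|\lambda-e|^{-1/4}$ otherwise. So these requirements are equivalent to our condition 1. The normalization of $\Phi$ is our condition 2.

The one remaining requirement is
\begin{equation}\label{eq:five}
\|\Phi\|\le Ce^{c|\lambda|^2}\quad\text{on }\mathcal D .
\end{equation}
Here $\mathcal D$ is the complement of $\R^+$ and of the closed discs of radius $\gamma_*$ about $0$ and the midpoints of the gaps.

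\begin{prop}
The bound \eqref{eq:five} implies condition 3. If $\sum\gamma_j^2<\infty$, then the solution \eqref{eq:psi} satisfies \eqref{eq:five}. Hence Theorem \ref{thm:main} transfers to the formulation of \cite{MN}.
\end{prop}

\begin{proof}
A point $\lambda\in\mathcal D$ has distance at least $\gamma_*/2$ from $0$ and from every gap. Only $O(|\lambda|^{1/2})$ gaps have $a_j\le2|\lambda|$. Treating these gaps and the others separately, we find on $\mathcal D$ that
\[
\log^+\|B^{\pm1}\|\le C(1+|\lambda|),\qquad J\le C(1+|\lambda|^{1/2}),\qquad\frac{\mu_j}{|\mu_j-\lambda|}\le1+\frac{2|\lambda|}{\gamma_*}.
\]
The same count shows that there are arbitrarily large circles $|\lambda|=r$ which miss all the discs. On these circles \eqref{eq:five} gives $\log^+\|\Psi\|=O(r^2)$, which is condition 3. For the second assertion write $\Phi=Y\Psi_DBe^{i\theta\sigma_3}$, and combine the three bounds with \eqref{eq:Y} and Lemma \ref{lma:weyl}.
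\end{proof}

For real $T$-periodic potentials in $L^2_{\rm loc}$ we use the following standard facts \cite{MO,KP,Bo}.
\begin{enumerate}
\item Finite gap potentials are dense in $L^2(\R/T\mathbb Z)$, and the KdV flow extends continuously to this space.
\item The periodic and antiperiodic eigenvalues $\lambda_0<\lambda_1\le\lambda_2<\cdots$ depend continuously on the potential. Both $\lambda_{2n-1}$ and $\lambda_{2n}$ differ from $(n\pi/T)^2+T^{-1}\int_0^Tu$ by sequences whose $\ell^2$ norms are bounded on bounded sets of potentials.
\item The logarithmic derivatives $m^\pm$ of the Bloch--Floquet solutions at $x=0$ depend continuously on the potential for $\lambda\notin[\lambda_0,\infty)$. When $\lambda_0=0$ they are the branches of a function in $\mathcal L(D)$, where $D$ is the Dirichlet divisor in the open gaps (compare \cite[Section 5]{MN}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main} for periodic data]
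Let the spectrum of $u_0$ begin at $0$. By fact 2 its spectral data are admissible and satisfy (c). Choose periodic finite gap potentials $u_0^n\to u_0$ in $L^2$. After adding constants which tend to zero, we may assume that their spectra begin at $0$. By fact 2 the lengths of their bands are bounded below, and their sums $L$ and $\sum\gamma_j^2$ are bounded above, uniformly in $n$. So their spectra are thick with a common constant. By Proposition \ref{prop:thick}, their constants $W$ and $Q$ are bounded.

Fix $(x,t)$. The solutions \eqref{eq:psi} for these potentials have the form
\[
\Psi^n=Y^n\begin{pmatrix}1&1\\m^{n,-}&m^{n,+}\end{pmatrix},
\]
and the estimates of Proposition \ref{prop:exist} hold uniformly in $n$. By Montel's theorem, every subsequence of $Y^n$ has a further subsequence converging to an entire matrix. By fact 3 the corresponding $\Psi^n$ converge off $\R^+$, and the limit satisfies condition 1 for the data of $u_0$. It satisfies conditions 2 and 3 by the uniform estimates and Fatou's lemma. By Theorem \ref{thm:unique} its first row is $(\psi^-,\psi^+)$. Hence the first rows of the whole sequence converge to $(\psi^-,\psi^+)$.

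Let $u^n$, $\ell^n$ and $w^n$ be the functions of section 6 for $u_0^n$, with $\kappa=1$. We have just shown that $\ell^n\to\ell$ pointwise. Let $\tilde u$ be Bourgain's solution, and fix $t$. Then $u^n(\cdot,t)\to\tilde u(\cdot,t)$ in $L^2_{\rm loc}$. The $w^n$ are uniformly bounded by Lemma \ref{lma:weyl}, and $w^n_x=u^n-(w^n)^2+2w^n$ is bounded in $L^2_{\rm loc}$. So the functions $w^n=\ell^n_x$ are locally equicontinuous in $x$, and they converge locally uniformly to $\ell_x=w$. Passing to the limit gives $\tilde u=w_x+w^2-2w=u$.
\end{proof}

\end{document}
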